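\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\occ}{\mathrm{occ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}

\title{Exponential Cell-Probe Lower Bounds for Wildcard Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern with $g$ wildcards over an alphabet of size $\sigma$ stands for $\sigma^g$ strings, and this number appears in the query time of the known compact wildcard indexes. We prove cell-probe lower bounds that are exponential in the number of wildcards; to our knowledge they are the first such bounds. A deterministic index of $O(n\log\sigma)$ bits must read $\sigma^g$ cells to decide whether a pattern occurs, provided that $\sigma^g$ is at most a small multiple of $\log\log n/\log\log\log n$. This is exactly the cost of testing the strings one by one, and randomization saves at most a constant factor. For character classes, for wildcards in the text, and for sparse binary strings we obtain exact exponential bounds that hold in near-linear space and reach $\log^{1-o(1)}n$. We also show that $\sigma^g$ can be avoided when the alphabet is large or the wildcards form few runs.
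\end{abstract}

\section{Introduction}
\label{sec:intro}
An index for a text $T$ of length $n$ finds the occurrences of a query pattern without scanning the text. For exact matching, small space and fast queries are compatible: a compressed suffix array takes $O(n\log\sigma)$ bits, where $\sigma$ is the alphabet size, and is only slightly slower than a suffix tree.

The picture changes when the pattern may contain wildcards, that is, symbols $\phi$ that match any symbol of the alphabet. Throughout, $m$ is the length of the pattern, $g$ is the number of its wildcards, and $\occ$ is the number of its occurrences. The obvious query algorithm fills the wildcards in all $\sigma^g$ ways and searches for each resulting string.

Cole, Gottlieb and Lewenstein~\cite{CGL} reduced the number of searches to $2^g$ with $O(n\log^g n)$ words of space, and Kociumaka and Radoszewski~\cite{KR} recently lowered the space to $O(n\log^{g-1}n)$ words. In less space, progress has been confined to the cost of one search. Bille et al.~\cite{BGVV} obtained $O(m+\sigma^g\log\log n+\occ)$ time with $O(n)$ words. Lewenstein, Nekrich and Vitter~\cite{LNV} gave the first indexes of $o(n\log n)$ bits. For a constant alphabet these use $O(n)$, $O(n(\log\log n)^2)$ and $O(n\log^{\eps}n)$ bits, and all three query times contain the term $\sigma^g$.

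Is this term necessary? Afshani and Nielsen~\cite{AN} showed that an exponential dependence on $g$ cannot be avoided on a pointer machine. As they point out, such bounds apply only to reporting at a very small cost per occurrence. They say nothing about deciding whether a pattern occurs, or about hashing and compression. These tools do matter: Bibbens, Borevitz and McCauley~\cite{BBM} used function inversion to remove the dependence on $\sigma$ from linear-space indexing with mismatches. In the cell-probe model, which allows all such tools, there is a long line of lower bounds for partial match; see~\cite{Pat,PTW}. None of them is exponential in the number of wildcards. For example, if a query matches $K$ strings, the expansion method of Panigrahy, Talwar and Wieder~\cite{PTW} yields only about $\log K$ probes.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}\hline
Ref. & Space & Query cost & Setting\\ \hline
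\cite{KR} & $O(n\log^{g-1}n)$ words & $O(m+2^g\log\log n+\occ)$ & \\
\cite{BGVV} & $O(n)$ words & $O(m+\sigma^g\log\log n+\occ)$ & \\
\cite{LNV} & $O(n\log\sigma)$ bits & $O((m+\sigma^g+\occ)\log^{\eps}n)$ & \\
New & $n\lceil\log\sigma\rceil+o(n)$ bits & $(m+\occ)(g\log n)^{O(d)}$ & $d$ runs of wildcards\\ \hline
New & $n(\log\log n)^{O(1)}$ bits & at least $\sigma^g$ probes & $\sigma^g\le c\,\frac{\log\log n}{\log\log\log n}$\\
New & $n\log^{O(1)}n$ words & at least $2^m$ probes & classes of size two\\
New & $n\log^{O(1)}n$ words & at least $\binom mk$ probes & $k$ text wildcards per string\\
New & $N\log^{O(1)}N$ words & at least $\binom{g}{\lfloor g/2\rfloor}$ probes & $N$ sparse binary strings\\ \hline
\end{tabular}
\caption{Upper bounds (top) and deterministic cell-probe lower bounds (bottom). The last three rows hold for $m$ or $g$ up to $(1-o(1))\log\log n$, with $N$ in place of $n$ in the last row.}
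\label{tbl:results}
\end{table}

In this paper we replace $\log K$ by $K$. Our main result, Theorem~\ref{thm:compact}, says that a deterministic index of $sn\log\sigma$ bits, stored in cells of $w$ bits, needs $\sigma^g$ probes whenever
\[
\sigma^g\log(s\sigma^g)\le c\,\log\frac{\log n}{\log w}
\]
for a small absolute constant $c$. No assumption is made about how the index encodes the text, and not even one probe can be saved. The bound covers the three space regimes of~\cite{LNV}. It also holds in external memory with blocks of up to $2^{\log^{1-\eps}n}$ bits. Theorem~\ref{thm:linear} gives exact exponential bounds in near-linear space for three other wildcard problems. Both theorems hold, up to a constant factor, for randomized structures with two-sided error. Table~\ref{tbl:results} summarizes the results.

The bounds have a limited range, and we do not settle whether $\sigma^g$ is necessary for a constant alphabet and large $g$. In the range of Theorem~\ref{thm:compact} the pattern fits into $O(1)$ words but has more than $\sigma^g$ symbols. The theorem is therefore a statement about memory accesses, or about time for packed patterns. In Theorem~\ref{thm:linear} the bound can be exponential in the number of words in the query. Both ranges are close to the limit of current techniques, which do not prove more than $O(\log(Q/S))$ probes for an explicit problem with $Q$ queries and $S$ cells; see~\cite{Larsen,DGW}. This limit is $O(g\log\log n)$ for Theorem~\ref{thm:compact} and $O(\log n)$ for classes of size two. Some restriction is also unavoidable, because Theorem~\ref{thm:gaps} beats $\sigma^g$ in compact space once $\sigma$ exceeds a fixed power of $\log n$.

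Our proof shows that almost every string matching the pattern needs a \emph{private} cell: one that is read by many queries matching this string, and that plays this role for no other string matching the pattern. A string without such a cell is declared absent by many queries that read essentially disjoint cells. A small random sample of the memory then reveals its absence, which cannot happen for many strings. Cell sampling is due to Siegel~\cite{Siegel} and was developed in~\cite{PTW,Larsen}. Publishing frequently read cells is standard~\cite{PV}, and sampling against disjoint decoding sets appears in~\cite{KT,GL}. The new step is to use these tools to charge a different cell to each matching string.

Section~\ref{sec:prelim} describes the model. Section~\ref{sec:private} proves a general lower bound. We apply it to compact indexes in Section~\ref{sec:compact} and to near-linear space in Section~\ref{sec:linear}. Section~\ref{sec:gaps} contains the upper bound.

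\section{Preliminaries}
\label{sec:prelim}
{\bf Cell-Probe Model.}
A data structure consists of $S$ cells of $w\ge\max(2,\log S)$ bits each; logarithms are binary. The query algorithm knows the query and reads cells adaptively. We count only the number of cells read in the worst case. The memory must hold everything that the algorithm knows about the input, including any copy of the text. In a randomized structure, the construction and the query algorithm share a random string. The structure has \emph{error} $\eps$ if, for every input and every query, the answer is wrong with probability at most $\eps$. We prove our bounds for deciding whether a pattern occurs, so they also apply to counting and to finding the first occurrence.

\medskip\noindent
{\bf Query Systems.}
A \emph{query system} consists of a finite set $V$ of points and a finite set $\cQ$ of queries. Every query contains exactly $K\ge2$ points, and every point is contained in exactly $R$ queries. A pair $(x,q)$ with $x\in q$ is an \emph{incidence}; there are $|V|R=|\cQ|K$ of them. An input $I$ determines a set $X(I)\subseteq V$, and the correct answer to $q$ is \emph{yes} if and only if $q$ contains a point of $X(I)$.

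The system is \emph{$(M,\eta)$-expanding} if the following holds for every $C\subseteq V$ with $|C|\le M$: among the $|C|R$ incidences $(x,q)$ with $x\in C$, at most $\eta|C|R$ have a second point of $C$ in $q$.

\medskip\noindent
{\bf Two Inequalities.}
Let $x$ be a random string of length $m$ and let $W$ be a uniformly random set of $g$ positions. Write $x_{-W}$ for $x$ with the positions in $W$ deleted. Shearer's inequality~\cite{CGFS} states that the entropies satisfy $\E_W H(x_{-W})\ge(1-g/m)H(x)$. We also use the Chernoff bound: a binomial variable with mean at least $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

\section{Private Cells}
\label{sec:private}
We first consider a single state of the memory. If queries read noticeably fewer than $K$ cells, then a small part of the memory describes a large set of points that almost avoids the input.

\begin{lemma}
\label{lemma:private}
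Let $0<\gamma\le1/5$, $0<p<1$, $\eps>0$ and $J=8K^2/(\gamma p^K)$, and suppose that the query system is $(M,\gamma/J)$-expanding. Fix a deterministic query algorithm that reads at most $(1-5\gamma)K$ cells. Suppose that the memory is filled so that at most $2\gamma|\cQ|$ queries are answered yes. Let $\omega$ be a distribution on $V$ such that, for $x$ drawn from $\omega$, a uniformly random query containing $x$ is answered no with probability at most $\eps$. Then there is a set $Z\subseteq V$ with
\[
|Z|\ge\gamma|V|/4\qquad\text{and}\qquad\omega(Z)\le16\eps/\gamma^2
\]
that can be computed from the addresses and contents of at most $8pS/\gamma+J|V|/M$ cells and one extra bit per cell.
\end{lemma}
\begin{proof}
Let $\theta=\gamma p^K/(8K)$. A cell is \emph{popular} for a point $x$ if it is read by at least $\theta R$ of the queries containing $x$. At most $K/\theta=J$ cells are popular for one point. A cell is a \emph{hub} if it is popular for more than $M$ points, so there are at most $J|V|/M$ hubs. Let $A(q)$ be the set of cells read by $q$ that are not hubs.

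\emph{Few incidences are shared.}
An incidence $(x,q)$ is \emph{shared} if some non-hub cell is popular both for $x$ and for another point of $q$. For a non-hub cell $a$, let $C_a$ be the set of points for which it is popular. Then $|C_a|\le M$ and $\sum_a|C_a|\le J|V|$. By expansion, the number of shared incidences is at most $\sum_a(\gamma/J)|C_a|R\le\gamma|V|R$.

\emph{Many incidences are free.}
An incidence $(x,q)$ is \emph{free} if $q$ is answered no and no cell of $A(q)$ is popular for $x$. Suppose that $q$ is answered no and that $(x,q)$ is neither shared nor free. Then some cell of $A(q)$ is popular for $x$ and for no other point of $q$; this is the private cell of $x$. Different points of $q$ have different private cells, so $q$ has at most $(1-5\gamma)K$ such points. The fraction of free incidences is therefore at least
\[
1-2\gamma-\gamma-(1-5\gamma)=2\gamma .
\]
Call a point \emph{exposed} if it has at least $\gamma R$ free incidences. There are at least $\gamma|V|$ exposed points.

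\emph{A sample detects exposed points.}
Put every cell into a sample $\mathcal S$ independently with probability $p$. Let $Y_q=p^{-|A(q)|}$ if $A(q)\subseteq\mathcal S$, and $Y_q=0$ otherwise. Then $\E Y_q=1$. Define
\[
F(x)=\frac1R\sum_{q\ni x,\ q\text{ answered no}}Y_q
\qquad\text{and}\qquad
Z=\{x: F(x)\ge\gamma/2\}.
\]
The expectation of $F(x)$ is the fraction of the queries containing $x$ that are answered no. By Markov's inequality, $\E\,\omega(Z)\le2\eps/\gamma$.

Now let $x$ be exposed, with $\mu R$ free incidences, so that $\mu\ge\gamma$. Let $F'\le F(x)$ be the part of the sum that comes from these incidences; its mean is $\mu$. The variables $Y_q$ and $Y_{q'}$ are independent if $A(q)\cap A(q')=\emptyset$, and in any case $\E\,Y_qY_{q'}\le p^{-K}$. If $(x,q)$ is free, no cell of $A(q)$ is popular for $x$, so $A(q)$ meets $A(q')$ for at most $K\theta R$ queries $q'\ni x$. Hence
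\[
\operatorname{Var}F'\le R^{-2}\cdot\mu R\cdot K\theta R\cdot p^{-K}=\mu\gamma/8 .
\]
Chebyshev's inequality gives $\Pr[F'<\mu/2]\le\gamma/(2\mu)\le1/2$. Thus every exposed point is in $Z$ with probability at least $1/2$, and $\E|Z|\ge\gamma|V|/2$.

\emph{Fixing the sample.}
By the estimates above, the quantity
\[
\frac{|Z|}{|V|}-\frac{\gamma\,|\mathcal S|}{8pS}-\frac{\gamma^2\,\omega(Z)}{16\eps}
\]
has expectation at least $\gamma/2-\gamma/8-\gamma/8=\gamma/4$. Fix a sample for which it is at least $\gamma/4$. Then $|Z|\ge\gamma|V|/4$. Each subtracted term is at most $1$, so $|\mathcal S|\le8pS/\gamma$ and $\omega(Z)\le16\eps/\gamma^2$.

To compute $Z$ we need only the hubs, the sampled cells, and a bit that marks each hub. We simulate every query on these cells. If a simulation needs any other cell, then $Y_q=0$. Otherwise it yields the answer to $q$ and the value of $Y_q$.
\end{proof}

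For a random input, such a set $Z$ cannot have a short description. We state the property that we need as a definition. A \emph{$(\gamma,D)$-source} is a random input $I$, together with a distribution $\omega_I$ on $X(I)$ for each $I$, such that:
\begin{enumerate}
\item[(i)] for every $I$, at most $\gamma|\cQ|$ queries contain a point of $X(I)$;
\item[(ii)] there is a set of \emph{regular} inputs, of probability at least $1/2$, such that for every fixed $Z\subseteq V$ with $|Z|\ge\gamma|V|/4$,
\[
\Pr[\,I\text{ is regular and }\omega_I(Z)\le\gamma^2/256\,]\le2^{-D}.
\]
\end{enumerate}

\begin{lemma}
\label{lemma:general}
Suppose that a query system has a $(\gamma,D)$-source with $\gamma\le1/5$ and $D\ge8$. Let $\Lambda\ge D$ and put
\[
p=\frac{\gamma D}{128\Lambda},\qquad J=\frac{8K^2}{\gamma p^K},\qquad M=\frac{16J|V|w}{D}.
\]
If the system is $(M,\gamma/J)$-expanding, then every data structure with $Sw\le\Lambda$ and error at most $\gamma^4/2^{15}$ needs more than $(1-5\gamma)K$ probes.
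\end{lemma}
\begin{proof}
Suppose that $(1-5\gamma)K$ probes suffice. For an input $I$, let $e_1(I)$ be the fraction of all queries that are wrongly answered yes. Let $e_2(I)$ be the probability that a random query containing a point drawn from $\omega_I$ is answered no. Fix the shared random string so that $\E_I[e_1+e_2]\le2\gamma^4/2^{15}$. The query algorithm is now deterministic.

Let $\eps=\gamma^4/2^{12}$. By Markov's inequality, $e_1+e_2\le\eps$ with probability at least $3/4$. So with probability at least $1/4$ the input is regular and has $e_1+e_2\le\eps$. For such an input at most $(\gamma+\eps)|\cQ|\le2\gamma|\cQ|$ queries are answered yes, and Lemma~\ref{lemma:private} applies. It gives a set $Z$ with $|Z|\ge\gamma|V|/4$ and $\omega_I(Z)\le\gamma^2/256$. The number of cells that describe $Z$ is at most
\[
\frac{8pS}{\gamma}+\frac{J|V|}{M}\le\frac{D}{16w}+\frac{D}{16w}=\frac{D}{8w}.
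\]
The address, the contents and the extra bit of a cell take at most $3w$ bits. Hence all these sets $Z$ belong to one fixed family of at most $2^{3D/8+1}$ sets. Property (ii) and the union bound give $1/4\le2^{3D/8+1-D}$, which is false for $D\ge8$.
\end{proof}

We use Lemma~\ref{lemma:general} with two values of $\gamma$, both at least $1/(5K)$. With $\gamma=1/(5K)$, it says that a deterministic structure needs more than $K-1$ probes, and hence at least $K$. For a structure with error $1/3$ we take $\gamma=1/10$. The majority of $O(1)$ independent copies has error at most $\gamma^4/2^{15}$, and it increases the space, the number of probes and (if necessary) the cell size by constant factors. So the original structure needs $\Omega(K)$ probes. In both cases it remains to exhibit a source and to check the expansion.

\section{Wildcard Queries in Compact Space}
\label{sec:compact}
Let $\Sigma$ be an alphabet of size $\sigma\ge2$, let $g\ge1$ and $K=\sigma^g$, and let $1/(5K)\le\gamma\le1/5$. Let $m$ be the least integer with $\sigma^m\ge nK/\gamma$. Then $\sigma^m<5K^3n$ and $m=\log_\sigma n+O(g)$.

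The points of our query system are the strings of $V=\Sigma^m$. The queries are the patterns of length $m$ with exactly $g$ wildcards, and a pattern contains the $K$ strings that it matches. An incidence is determined by a string $x$ and a set $W$ of $g$ positions, so $R=\binom mg$. For a text $T$, the set $X(T)$ consists of its substrings of length $m$.

\begin{lemma}
\label{lemma:expansion}
For every $M\ge1$, this system is $(M,(g/m)\log M)$-expanding.
\end{lemma}
\begin{proof}
Let $x$ be uniform in a set $C$ with $|C|\le M$. By Shearer's inequality,
\[
\E_W H(x\mid x_{-W})=H(x)-\E_W H(x_{-W})\le(g/m)\log M .
\]
For a fixed $W$, the entropy $H(x\mid x_{-W})$ is the expected logarithm of the number of strings in $C$ that agree with $x$ outside $W$. It is therefore at least the probability that there are two or more such strings.
\end{proof}

We cannot obtain a source by concatenating independent strings of length $m$. That would multiply the text length, and hence the space available to the index, by $m$. Instead we use the overlapping substrings of a random text.

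\begin{lemma}
\label{lemma:source}
Suppose that $K\le\log n$ and that $n$ is larger than an absolute constant. Then a uniformly random text $T\in\Sigma^n$ gives a $(\gamma,D)$-source with $n\ge D\ge n/K^{O(1)}$.
\end{lemma}
\begin{proof}
For each set $W$, at most $n$ of the $\sigma^m/K$ patterns with wildcards at $W$ occur in $T$. Since $nK/\sigma^m\le\gamma$, property (i) holds.

Let $\ell=30g$ and $h=m-\ell$; for large $n$ we have $h\ge1$. After the first $h$ symbols of $T$, cut out $B=\lfloor(n-h)/\ell\rfloor\ge n/(60K)$ consecutive \emph{blocks} of length $\ell$. The \emph{context} of a block is the string of $h$ symbols just before it. Its \emph{window} is the context followed by the block, a substring of length $m$. Let $\omega_T$ be the distribution of the window of a uniformly random block. Put $\zeta=\gamma/4$. Since $K^{24}\ge2^{24}>5\cdot768000$,
\begin{equation}
\label{eq:contexts}
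\sigma^h<\frac{5n}{K^{27}}\le\frac{n}{768000K^3}\le\frac{\zeta^2B}{32}.
\end{equation}

For $y\in\Sigma^h$, let $N_y$ be the number of blocks with context $y$. Two different blocks have the same context with probability exactly $\sigma^{-h}$. This is true even if the contexts overlap, because each of the $h$ equalities prescribes a new symbol in terms of an earlier one. Hence
\[
\E\sum_y(N_y-B\sigma^{-h})^2=B+B(B-1)\sigma^{-h}-B^2\sigma^{-h}\le B .
\]
Call $T$ regular if this sum is at most $2B$. At least half of all texts are regular.

Fix $Z\subseteq V$ with $|Z|\ge\zeta|V|$. Let $\Gamma$ be the set of contexts $y$ such that at least a $\zeta/2$ fraction of the $\sigma^\ell$ extensions of $y$ lie in $Z$. Then $|\Gamma|\ge\zeta\sigma^h/2$. For a regular text, the Cauchy--Schwarz inequality and~\eqref{eq:contexts} give
\[
\sum_{y\in\Gamma}N_y\ge\zeta B/2-\sqrt{2B\sigma^h}\ge\zeta B/4 .
\]

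Reveal the text from left to right. Whenever the context of the next block is in $\Gamma$, its window falls in $Z$ with probability at least $\zeta/2$, whatever came before. Consider the first $\lceil\zeta B/4\rceil$ such trials. If there are fewer, add independent trials with success probability $\zeta/2$; for a regular text none are added. The number of successes dominates a binomial variable with mean at least $\zeta^2B/8$. So the probability that $T$ is regular and at most $\zeta^2B/16$ windows lie in $Z$ is at most $e^{-\zeta^2B/64}$. As $\zeta^2/16=\gamma^2/256$, property (ii) holds with $D=\zeta^2B/64$.
\end{proof}

\begin{theorem}
\label{thm:compact}
There is a constant $c>0$ with the following property. Let $\sigma\ge2$, $g\ge1$ and $s\ge1$ satisfy
\[
\sigma^g\log(s\sigma^g)\le c\,\log\frac{\log n}{\log w}.
\]
Consider an index of at most $sn\log\sigma$ bits, stored in cells of $w$ bits, for texts of length $n$ over an alphabet of size $\sigma$. Suppose that it decides whether a pattern with $g$ wildcards and length $\log_\sigma n+O(g)$ occurs in the text. If the index is deterministic, it needs at least $\sigma^g$ probes. If it has error $1/3$, it needs $\Omega(\sigma^g)$ probes.
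\end{theorem}
\begin{proof}
Let $L=\log n/\log w$, so that $L\le\log n$. The hypothesis says that $(sK)^K\le L^c$. In particular $L\ge4^{1/c}$, so by taking $c$ small we may assume that $L$ and $n$ exceed any given constant. Also $K\le L\le\log n$, so Lemma~\ref{lemma:source} applies and $D\ge8$.

We use Lemma~\ref{lemma:general} with $\Lambda=sn\log\sigma$. Since $D\ge n/K^{O(1)}$, $|V|<5K^3n$ and $\gamma\ge1/(5K)$, its parameters satisfy
\[
1/p\le(sK)^{O(1)},\qquad J\le(sK)^{O(K)},\qquad M\le w\,(sK)^{O(K)},
\]
where all hidden constants are absolute. For small $c$, each of $J$, $M/w$ and $1/\gamma$ is thus at most $L^{1/4}$. By Lemma~\ref{lemma:expansion} and $m\ge\log n/\log\sigma$, the system is $(M,\eta)$-expanding with
\[
\eta=\frac gm\log M\le\frac{\log K}{\log n}\,\log(wL)\le\frac{\log L\,(1+\log L)}{L}\le L^{-1/2}\le\frac\gamma J .
\]
The two choices of $\gamma$ at the end of Section~\ref{sec:private} give the two claims. The constant factors lost in the randomized case are absorbed by $c$.
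\end{proof}

For the pattern length used in the proof, the deterministic bound is attained exactly. A bit vector that marks the substrings of length $m$ has fewer than $5K^3n$ bits and answers a query with $K$ probes. Up to the value of $c$, the choice $s=5K^3$ satisfies the hypothesis whenever $s=1$ does.

The theorem applies to the space bounds of~\cite{LNV} as follows.

\begin{corollary}
\label{cor:compact}
Let $w\le2^{\log^{1-\delta}n}$ for a constant $\delta>0$, and let $n$ be large. A deterministic index needs $\sigma^g$ probes in each of the following cases, where $c'>0$ is a suitable constant:
\begin{enumerate}
\item[(a)] it uses $n(\log\log n)^{O(1)}$ bits and $\sigma^g\le c'\log\log n/\log\log\log n$;
\item[(b)] it uses $O(n\log^{\eps}n)$ bits for a constant $\eps>0$, and $\sigma^g\le c'/\eps$.
\end{enumerate}
\end{corollary}

\section{Wildcard Queries in Near-Linear Space}
\label{sec:linear}
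The range of Theorem~\ref{thm:compact} is limited by the expansion of $\Sigma^m$: two matching strings can share a query with probability $g/m$. In the following problems this probability is far smaller. Each problem asks us to store up to $N$ strings and to decide whether a pattern matches one of them.
\begin{description}
\item[(A) Character classes.] The strings have length $m$ over an alphabet of size $u$. The pattern specifies a set of $b\ge2$ allowed symbols for each position. Let $K=b^m$ and $r=m$.
\item[(B) Wildcards in the text.] The strings have length $m$ over an alphabet of size $u$, and each contains exactly $k$ wildcards, where $1\le k<m$. The pattern has length $m$ and no wildcards. Let $K=\binom mk$ and $r=m$.
\item[(C) Sparse binary strings.] The strings are binary, of length $u$, with exactly $j=\lfloor g/2\rfloor$ ones. The pattern consists of zeros and $g\ge2$ wildcards, and is given by the positions of its wildcards. This is a case of the subset query problem~\cite{CIP}. Let $K=\binom gj$ and $r=g$.
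\end{description}
In each case the possible strings and the patterns form a query system in which a query contains $K$ points. We write $V_u$ for its set of points. Note that $r\le K$ and $u\le|V_u|\le Ku^r$.

\begin{lemma}
\label{lemma:pairs}
If $u\ge4K$, each of these systems is $(M,MK/u)$-expanding for every $M$, and $|V_{u+1}|\le2|V_u|$.
\end{lemma}
\begin{proof}
For expansion it suffices to show that, for points $x\ne y$, a random query containing $x$ contains $y$ with probability at most $K/u$. In (A), consider a position where $x$ and $y$ differ; the probability is at most $(b-1)/(u-1)\le b/u$. In (B), the probability is $0$ if $x$ and $y$ have their wildcards at the same positions. Otherwise $y$ has an alphabet symbol where $x$ has a wildcard, and the probability is at most $1/u$. In (C), $y$ has a one where $x$ has a zero, and the probability is at most $(g-j)/(u-j)\le g/u$.

The ratio $|V_{u+1}|/|V_u|$ is at most $(1+1/u)^r\le2$ in (A) and (B), and equals $(u+1)/(u+1-j)\le2$ in (C).
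\end{proof}

\begin{theorem}
\label{thm:linear}
There is a constant $c>0$ with the following property. Consider problem (A), (B) or (C), and let $s\ge1$ satisfy
\[
r\,K\log(swK)\le c\log N .
\]
Then, for a suitable $u\le10K^2N$, every deterministic data structure with $sN$ cells of $w$ bits needs at least $K$ probes. Every such structure with error $1/3$ needs $\Omega(K)$ probes, again for a suitable $u\le10K^2N$.
\end{theorem}
\begin{proof}
Let $1/(5K)\le\gamma\le1/5$, and let $u\ge4K$ be the least integer with $|V_u|\ge NK/\gamma$. Write $V=V_u$. From $|V|\le Ku^r$ and the hypothesis we get
\[
u\ge N^{1/r}\ge(swK)^{K/c}.
\]
For small $c$ this exceeds $4K+1$. The minimality of $u$ and Lemma~\ref{lemma:pairs} then give $u\le|V|\le2NK/\gamma\le10K^2N$.

Let the input consist of $N$ independent uniform points of $V$, and let $\omega_I$ be their empirical distribution. At most $NR=NK|\cQ|/|V|\le\gamma|\cQ|$ queries contain an input point. Let all inputs be regular. If $|Z|\ge\gamma|V|/4$, the Chernoff bound shows that $\omega_I(Z)\le\gamma/8$ with probability at most $e^{-\gamma N/32}$. So we have a $(\gamma,D)$-source with $D=\gamma N/32$, and $D\ge8$ for small $c$.

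Apply Lemma~\ref{lemma:general} with $\Lambda=sNw$. Then $1/p\le(swK)^{O(1)}$, and both $J$ and $M$ are at most $(swK)^{O(K)}$. By Lemma~\ref{lemma:pairs}, the required expansion holds as soon as $u\ge JMK/\gamma=(swK)^{O(K)}$. This is true for small $c$. We finish with the two choices of $\gamma$ from Section~\ref{sec:private}.
\end{proof}

Again a bit vector over $V$, which has $O(K^2N)$ bits, answers every query with $K$ probes.

Problems (A) and (B) are special cases of text indexing. Write the strings one after another, each followed by a separator that no pattern symbol or class matches. A pattern of length $m$ can then match only a whole string. The text has length $n=N(m+1)$, so the parameter $s$ grows only by a factor of $m+1$.

\begin{corollary}
\label{cor:linear}
Let $w=\Theta(\log n)$ and $m\le\log\log n-2\log\log\log n-C$ for a sufficiently large constant $C$. Over a polynomial-size alphabet, a deterministic text index of $n\log^{O(1)}n$ words needs $2^m$ probes for patterns that consist of $m$ classes of size two. If the text may contain wildcards, it needs $\binom m{\lfloor m/2\rfloor}$ probes for ordinary patterns of length $m$.

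Likewise, let $w=\Theta(\log N)$ and $g\le\log\log N-2\log\log\log N-C$. A deterministic structure of $N\log^{O(1)}N$ words for $N$ sparse binary strings needs $\binom g{\lfloor g/2\rfloor}=\Omega(2^g/\sqrt g)$ probes for patterns with $g$ wildcards.
\end{corollary}

\section{Large Alphabets and Long Gaps}
\label{sec:gaps}
We now show that Theorem~\ref{thm:compact} cannot hold for all alphabets. A \emph{gap} is a maximal run of wildcards. The index below takes time exponential only in the number $d\ge1$ of gaps, and its time does not depend on $\sigma$. It applies the idea of Bibbens et al.~\cite{BBM}, replacing stored lists by function inversion~\cite{FN}, to a gap index in the spirit of Lewenstein~\cite{Lew}. We work on a word RAM with $\Theta(\log n)$-bit words and $\sigma\le n^{O(1)}$.

\begin{lemma}[\cite{BBM}]
\label{lemma:inversion}
Let $f:[N]\to[N-1]\cup\{\bot\}$ be computable in time $E$, and suppose that $|f^{-1}(y)|\le\tau$ for all $y\ne\bot$. There is a data structure of $O(N/\tau)$ words that returns $f^{-1}(y)$, for any $y\ne\bot$, in $O(\tau^3(E+\log\tau)\log^4\tau)$ time.
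\end{lemma}

We store $T$ explicitly, together with the structure of~\cite{BGSV}. With $O(n/\log^2n)$ words, it finds the longest common prefix of two suffixes in $O(\log^4n)$ time. We regard $T$ as followed by infinitely many distinct new symbols.

\medskip\noindent
{\bf Data Structure.}
Fix $d$ and a bound $G$ on the length of a gap. Let $\rho=((G+1)(\lceil\log n\rceil+1)+1)^d$ and $\tau=\rho\lceil\log n\rceil^4$, and assume that $\tau\le n^{1/100}$.

A \emph{list} is a set of at least $\tau$ text positions together with an offset $o$. It is sorted by the strings $T[i+o\,..]$ of its positions $i$. We cut it into \emph{buckets} of between $\tau$ and $2\tau$ consecutive positions and build a balanced binary tree on the buckets. For a node $v$, let $\ell(v)$ be the length of the longest common prefix of the strings below $v$.

The list of level $0$ contains all positions and has offset $0$. A list of level less than $d$ has a \emph{child} $(v,j)$ for each node $v$ and each $0\le j\le G$. This child is a list of the next level. It contains the positions below $v$ and has offset $o+\ell(v)+j$.

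A list that contains position $i$ is determined by $i$ and a \emph{route}: the depth of $v$ and the value of $j$ at each of at most $d$ steps. There are at most $\rho$ routes, so there are at most $n\rho/\tau$ buckets in all. We store the trees, the values $\ell(v)$, the pointers to children, and the first and last position of each bucket. This takes $O(n\rho/\tau)$ words.

The other positions of a bucket are not stored. Let $f$ map a position and a route to the number of the bucket that contains the position in the resulting list, or to $\bot$ if the route is invalid. We evaluate $f$ by at most $d+1$ binary searches among the stored positions, in $d\log^{O(1)}n$ time. Every bucket has at most $2\tau$ preimages. By Lemma~\ref{lemma:inversion}, another $O(n\rho/\tau)$ words let us recover any bucket in $\tau^{O(1)}$ time.

\medskip\noindent
{\bf Queries.}
We may assume that the pattern $P$ begins and ends with alphabet symbols. Otherwise we remove the outer wildcards and later discard the at most $g$ matches that do not fit into the text. We search recursively, starting at level $0$. When we enter a list with offset $o$, the prefix $P[1..o]$ matches at all of its positions, and $P[o+1]$ is an alphabet symbol.

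Let $U$ be the maximal run of alphabet symbols of $P$ that starts at $o+1$. The strings that begin with $U$ form an interval of the list. By binary search we find the buckets that lie inside this interval, and at most two further buckets that may meet it. We recover these two buckets and test their positions against $P$ directly. The inner buckets are covered by $O(\log n)$ nodes $v$, each with $\ell(v)\ge|U|$. For each such node we compare $P[o+1\,..]$ with the common prefix of its strings.
\begin{description}
\item[1.] If there is a mismatch, we discard $v$.
\item[2.] If there is none and $o+\ell(v)\ge m$, we recover and report all buckets below $v$.
\item[3.] Otherwise let $j\ge0$ be the number of consecutive wildcards of $P$ starting at $o+\ell(v)+1$. We continue in the child $(v,j)$.
\end{description}
In the third case the invariant is preserved, and the new offset has passed the gap that follows $U$. So the recursion never goes beyond level $d$. It visits $O(\log n)^d$ lists, and each costs $m\tau^{O(1)}$ time apart from the second case. Every bucket recovered in the second case consists of occurrences.

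We build this structure for every $d$ and every power of two $G$ with $\tau\le n^{1/100}$. There are $O(\log^2n)$ such pairs, so the total space is $O(n/\log n)$ bits. A query uses its own $d$ and the least $G\ge g$. If that structure does not exist, then $n<\tau^{100}$ and we scan the text in $O(mn)$ time. Since $\tau=(g\log n)^{O(d)}$, we obtain the following result.

\begin{theorem}
\label{thm:gaps}
There is an index of $n\lceil\log\sigma\rceil+o(n)$ bits that reports all occurrences of any pattern of length $m$, with $g$ wildcards in $d$ gaps, in $(m+\occ)(g\log n)^{O(d)}$ time.
\end{theorem}

If we stop at the first occurrence, the patterns of Section~\ref{sec:compact} with $g\le\log n$ are decided in $(\log n)^{O(g)}$ time. This is less than $\sigma^g$ once $\sigma$ exceeds a fixed power of $\log n$.

\end{document}
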